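\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{{\bf Proof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf The Harnack inequality for nonlinear\\[2mm] Dirichlet-to-Neumann operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with boundary $\Gamma$ and let $p\in(1,\infty)$. We study the evolution on $\Gamma$ driven by the Dirichlet-to-Neumann operator of an operator of $p$-Laplace type with measurable coefficients. We prove that the intrinsic parabolic Harnack inequality holds if and only if $p>2-\frac1d$ and solutions of the elliptic equation which vanish on a piece of $\Gamma$ decay linearly there. For the $p$-Laplacian in this range it holds on every convex domain and fails at a reentrant corner. Without either condition, and for coefficients which are merely measurable in time and space, we prove that bounded solutions are H\"older continuous on $\Gamma$ and that the evolution is strongly continuous on $C(\Gamma)$.
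\end{abstract}

\section{Introduction}\label{S1}

Let $\Omega\subset\R^d$, with $d\ge2$, be a bounded connected open set with Lipschitz boundary $\Gamma$, and let $p\in(1,\infty)$. The Dirichlet-to-Neumann operator $D$ of the $p$-Laplacian sends a function $\varphi$ on $\Gamma$ to the flux $|\nabla u|^{p-2}\partial_\nu u$ of its $p$-harmonic extension $u$. The equation $\partial_t\varphi+D\varphi=0$ is the case $a(t,x,\xi)=|\xi|^{p-2}\xi$ of the problem
\begin{equation}\label{eq}
\left[\begin{array}{ll}
\divv a(t,x,\nabla u)=0&\text{in }\Omega,\\[3pt]
\partial_tu+a(t,x,\nabla u)\cdot\nu=0&\text{on }\Gamma .
\end{array}\right.
\end{equation}
We call $a\colon\R\times\Omega\times\R^d\to\R^d$ {\bf admissible} if it is measurable in $(t,x)$, continuous in $\xi$, and there is a $\mu\in(0,1]$ such that
\begin{gather*}
a(t,x,\xi)\cdot\xi\ge\mu|\xi|^p,\qquad |a(t,x,\xi)|\le\mu^{-1}|\xi|^{p-1},\\
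(a(t,x,\xi)-a(t,x,\zeta))\cdot(\xi-\zeta)>0,\qquad
a(t,x,\lambda\xi)=\lambda|\lambda|^{p-2}a(t,x,\xi)
\end{gather*}
for all $\xi\neq\zeta$ and $\lambda\neq0$. Every real, bounded, measurable, uniformly elliptic matrix gives an admissible $a$ with $p=2$. By a solution we mean a bounded weak solution, see Section~\ref{S2}. Consider the following two properties.
\begin{itemize}
\item[(H)] {\bf Harnack inequality.} There are $C>\theta>0$ and $r_0>0$ such that the following is valid for all $t_0\in\R$, $z\in\Gamma$, $r\le r_0$ and $k>0$, with $\lambda=k^{2-p}r^{p-1}$. If $u\ge0$ is a solution on $[t_0-C\lambda,t_0+C\lambda]\times(\Omega\cap B(z,Cr))$ and $u(t_0,z)=k$, then
\[
u(t_0,z)\le C\inf_{\Gamma\cap B(z,r)}u(t_0+\theta\lambda,\cdot\,).
\]
\item[(L)] {\bf Linear decay.} There are $L,r_0>0$ such that the following is valid for almost every $t$, all $z\in\Gamma$ and all $r\le r_0$. If $h\in W^{1,p}(\Omega\cap B(z,r))$ solves $\divv a(t,x,\nabla h)=0$, $0\le h\le1$ and $h=0$ on $\Gamma\cap B(z,r)$, then $h(x)\le L|x-z|/r$ for all $x\in\Omega\cap B(z,r)$.
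\end{itemize}
The main result of this paper is the following characterisation.

\begin{thm}\label{tmain}
Let $a$ be admissible and independent of $t$. Then the following are equivalent.
\begin{itemize}
\item[\rm(i)] The Harnack inequality {\rm(H)} is valid.
\item[\rm(ii)] One has $p>2-\frac1d$ and {\rm(L)} is valid.
\end{itemize}
If $a$ depends on $t$, then {\rm(ii)} still implies {\rm(i)}, and {\rm(i)} still implies $p>2-\frac1d$.
\end{thm}

For the $p$-Laplacian, (L) holds if $\Omega$ is convex or of class $C^{1,1}$, and it fails for a nonconvex polygon (Example~\ref{exam}). So, in contrast to the situation for $\partial_tu=\divv a$, the Harnack inequality is not a consequence of ellipticity, even for $p=2$. Regularity does follow from ellipticity alone, and this also gives a meaning to the point values in (H).

\begin{thm}\label{tholder}
Let $p\in(1,\infty)$ and let $a$ be admissible.
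\begin{itemize}
\item[\rm(a)] The trace of every solution is locally H\"older continuous in space and time.
\item[\rm(b)] For every $\varphi\in C(\Gamma)$ there is a unique solution with initial value $\varphi$, and its trace is continuous on $[0,\infty)\times\Gamma$. The maps $\varphi\mapsto u(t)$, $t>0$, are compact order preserving contractions of $C(\Gamma)$. If $a$ is independent of $t$, they form a strongly continuous semigroup.
\end{itemize}
\end{thm}

Statement~(a) extends to general quasilinear equations with bounded lower order terms, with no monotonicity or homogeneity (Corollary~\ref{cquasi}).

The linear, time-independent problem on $C(\Gamma)$ was studied by Escher \cite{Esc} on smooth domains. Arendt and ter Elst \cite{AE} proved strong continuity on Lipschitz domains for Lipschitz coefficients and asked about measurable ones. That question, without a potential, is a special case of Theorem~\ref{tholder}(b). Poisson bounds and their H\"older version are known for H\"older coefficients on $C^{1+\kappa}$-domains \cite{EO,EW}. Kajino and Murugan \cite{KM} obtained heat kernel estimates on rough domains, with harmonic measure in place of the surface measure. For time-independent operators of $p$-Laplace type, Hauer \cite{Hau} proved an $L_q$--$C^\alpha$ smoothing effect for global solutions and generation results on $C(\Gamma)$. Whether the nonlinear evolution satisfies a Harnack inequality is asked in \cite{Sle}.

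The statement (H) is modelled on the intrinsic Harnack inequality for the parabolic $p$-Laplacian, see \cite{DGV}. For integro-differential operators there are H\"older estimates \cite{CCV,Lia} and Harnack inequalities \cite{KW,Pra,CDS}, under pointwise bounds on the kernel. They do not apply here. If $p\ne2$, then $D$ is not given by a kernel, and if $p=2$, then the elliptic measure can be singular \cite{CFK}. Condition (L) plays the part that the smoothness condition UJS on the jump kernel plays for symmetric jump processes \cite{CKW}. De Giorgi's method was applied to dynamical boundary conditions for the Laplacian in \cite{CV,AC}, using explicit barriers.

The main new step is a De Giorgi lemma that needs neither a kernel nor an explicit barrier. As in \cite{CV,CCV} we subtract a barrier before truncating. Our barrier solves the elliptic equation at time $t$, so it is rough in time, but its trace near the point of interest is fixed. We estimate the resulting flux in a thin strip whose width depends on time, by an inequality of the cut-off Sobolev type of \cite{BB}. The influence of distant data is absorbed by a moving level, an idea from \cite{KW}.

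Section~\ref{S2} contains the elliptic tools and Section~\ref{S3} the De Giorgi lemma. In Section~\ref{S4} we show that positivity spreads, and in Section~\ref{S5} we deduce Theorem~\ref{tholder}. The two implications of Theorem~\ref{tmain} are proved in Sections~\ref{S6} and~\ref{S7}.

\section{Weak solutions and elliptic estimates}\label{S2}

Let $\sigma$ be the surface measure. We write $a(\nabla u)$ for $a(t,x,\nabla u)$ and use the same letter for a function and its trace. Let $I$ be a compact interval and $B\subset\R^d$ open. A {\bf solution} on $I\times(\Omega\cap B)$ is a bounded real function $u\in L_p(I;W^{1,p}(\Omega\cap B))$ with trace in $C(I;L_2(\Gamma\cap B))$ such that
\[
-\int_I\int_\Gamma u\,\partial_t\phi\,d\sigma\,dt+\int_I\int_\Omega a(\nabla u)\cdot\nabla\phi\,dx\,dt=0
\]
for all $\phi\in C_c^\infty(I^\circ\times B)$. For fixed $t$, a function $h\in W^{1,p}$ is called {\bf harmonic} if $\divv a(\nabla h)=0$ weakly. If $u$ is a solution, then $u(t)$ is harmonic for almost every $t$.

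In a chart where $\Omega=\{x_d>\ell(x')\}$, the map $x\mapsto(x',x_d-\ell(x'))$ preserves admissibility, (H) and (L), up to the constants. Hence in all local arguments we assume that
\[
\Omega=\{x_d>0\},\qquad d\sigma=\varrho\,dx',\qquad 1\le\varrho\le\mu^{-1}.
\]
For $z\in\Gamma$ let $B_r(z)=\{|x-z|_\infty<r\}$, $\Omega_r(z)=\Omega\cap B_r(z)$ and $\Gamma_r(z)=\Gamma\cap B_r(z)$. We omit $z$ if $z=0$, and put $e=(0,\dots,0,1)$. The {\bf lateral boundary} of $\Omega_r$ is $\partial\Omega_r\setminus\Gamma_r$. Constants $c,C>0$ depend only on $d,p,\mu$, on $L$ when (L) is assumed, and on parameters that have already been fixed.

If $u$ is a solution, then so are $\pm u+\text{const}$ and
\[
(t,x)\mapsto k^{-1}u(t_0+k^{2-p}r^{p-1}t,\,z+rx),
\]
the latter for rescaled $a$ and $\varrho$ with the same $\mu$ and $L$. When we apply a statement to this function, we say that we apply it {\bf at scale $r$ and level $k$}.

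We use the following standard facts, see \cite{HKM}, Chapters~3 and~6.
\begin{itemize}
\item[(E1)] On a bounded open set, the Dirichlet problem with data $f\in W^{1,p}$ has a unique harmonic solution $h$. It satisfies $\|\nabla h\|_p\le C\|\nabla f\|_p$, and the comparison principle holds.
\item[(E2)] There is an $N\ge1$ such that, if $1<R'<R$ and $h\ge0$ is harmonic in $\Omega_R$, then $c\,x_d^N\,h(e)\le h(x)\le C x_d^{-N}h(e)$ on $\Omega_{R'}$. This is the elliptic Harnack inequality along a chain of balls.
\item[(E3)] Let $h$ be harmonic in $\Omega_r(z)$ with $h\le0$ on $\Gamma_r(z)$. Then $h^+$, extended by zero, is a subsolution in $B_r(z)$. So it satisfies the Caccioppoli inequality and the local $L_q$--$L_\infty$ estimate for every $q>0$. Moreover,
$h(x)\le C(|x-z|_\infty/r)^\alpha\sup h^+$, where $\alpha\in(0,1]$ depends only on $d,p,\mu$.
\end{itemize}
Under (L) one may take $\alpha=1$ and $C=L$ in (E3), by comparing $h$ with the harmonic function with boundary values $h^+$. As in \cite{DS}, one obtains a Carleson estimate by applying (E3) with $q=1/(2N)$ to $h-k$ and using (E2): if $k\ge0$, $h\ge0$ is harmonic in $\Omega_8$ and $h\le k$ on $\Gamma_8$, then
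\begin{equation}\label{carl}
h\le k+C\,h(e)\quad\text{on }\Omega_4 .
\end{equation}

We also use the usual chain rule, which is proved by mollifying in time. Let $u$ be a solution on $I\times\Omega_R$ and let $w=u-f(x)-g(t)$, with $f\in W^{1,p}\cap L_\infty$ and $g$ Lipschitz. Let $\Phi'$ be continuous and piecewise affine, and let $\eta$ be Lipschitz with compact support in $B_R$. Then $t\mapsto\int_\Gamma\Phi(w)\eta$ is absolutely continuous and
\begin{equation}\label{chain}
\frac d{dt}\int_\Gamma\Phi(w)\,\eta=-\int_\Omega a(\nabla u)\cdot\nabla(\Phi'(w)\eta)-g'\int_\Gamma\Phi'(w)\,\eta .
\end{equation}
One may omit $\eta$ if $\Phi'=0$ on $(-\infty,0]$ and $w\le0$ on the lateral boundary. The analogous formula holds for the difference of two solutions.

\begin{lemma}\label{lexist}
\begin{itemize}
\item[\rm(a)] On a bounded Lipschitz domain there is a unique solution for every initial value in $L_\infty(\Gamma)$. The same is true on $\Omega_R$ with lateral value $0$. If $p>2-\frac1d$, the lateral value may also be any $h\in W^{1,p}\cap L_\infty$ with $h=0$ on $\Gamma_R$.
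\item[\rm(b)] Solutions which are ordered initially and on the lateral boundary stay ordered.
\item[\rm(c)] If $v\ge0$ is a solution with lateral value $0$, then $\int_\Gamma v(t)$ is nonincreasing.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be the space of $W^{1,p}$-functions which vanish on the lateral boundary, if there is one, and let $V=\Tr X\cap L_2$. For $\varphi\in V$ let $P_t\varphi$ be the harmonic function with trace $\varphi$ and the prescribed lateral value. The map $t\mapsto P_t\varphi$ has a measurable graph, so it is measurable. Define $D(t)\colon V\to V^*$ by
\[
\langle D(t)\varphi,\Tr v\rangle=\int_\Omega a(\nabla P_t\varphi)\cdot\nabla v .
\]
This operator is monotone and $\|D(t)\varphi\|\le C(1+\|\varphi\|_V^{p-1})$. It is hemicontinuous by \cite{HKM} Lemma~3.73. With $[\varphi]=\inf\{\|\nabla v\|_p: v\in X,\ \Tr v=\varphi\}$ one has $\langle D(t)\varphi,\varphi\rangle\ge c[\varphi]^p-C\|\nabla h\|_p^p$, and $[\varphi]+\|\varphi\|_2$ is a norm on $V$ equivalent to the natural one. If $p>2-\frac1d$ and the domain is $\Omega_R$, then so is $[\varphi]$. By Lions' theorem for monotone operators, $\varphi'+D(t)\varphi=0$ has a unique solution in $L_p(I;V)\cap C(I;L_2)$. See \cite{Sho} Proposition~III.4.1 if $h=0$, and \cite{Zei} Theorem~30.A otherwise.

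Testing the difference of two equations with $(u-v)^+$ orders the traces, and (E1) then orders the solutions. This gives (b), and comparison with constants gives boundedness in (a). For (c), take $\Phi'(r)=\min(1,r^+/\eps)$ in \eqref{chain} and let $\eps\downarrow0$.
\end{proof}

For $h\in W^{1,p}(\Omega_3)$ and $k>0$ define the normalised energy below level $k$ by
\[
\cE_k(h)=k^{-p}\int_{\Omega_3\cap\{h<k\}}|\nabla h|^p .
\]
Let $A\subset\Gamma_3$ and $s\le1$. Suppose that $\min(h,k)$ oscillates by at least $k/2$ on the vertical segment of length $s$ above each point of $A$. H\"older's inequality on these segments gives
\begin{equation}\label{vert}
\sigma(A)\le Cs^{p-1}\cE_k(h).
\end{equation}

\begin{lemma}\label{lslice}
Let $h>0$ be harmonic in $\Omega_4$, let $m=h(e)$, $k>0$ and $\gamma=(p-1)/N$. Then
\begin{itemize}
\item[\rm(a)] $\sigma(\Gamma_3\cap\{h\ge k\})\le C(m/k)^\gamma(1+\cE_k(h))$,
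\item[\rm(b)] $\sigma(\Gamma_3\cap\{h\le k/2\})\le C(k/m)^\gamma(1+\cE_k(h))$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement (a) is trivial unless $m/k$ is small. In that case $h\le k/2$ at the height $s=C(m/k)^{1/N}\le1$ by (E2), and \eqref{vert} applies. For (b) use in the same way that $h\ge k$ at the height $C(k/m)^{1/N}$.
\end{proof}

\section{A De Giorgi lemma on the boundary}\label{S3}

The usual energy estimate for $(u-k)^+$ contains an integral over $\Omega$ which is not controlled by the size of the trace. The next proposition overcomes this. Its bound in the interior may depend on time, and only the integral of $M^{p-1}$ enters.

\begin{prop}\label{pdg}
There is a $\tau\in(0,1]$, and for each $t_*>0$ there is a $\delta(t_*)>0$, such that the following is valid. Let $u$ be a solution on $[0,T]\times\Omega_4$ and let $M\colon[0,T]\to[1,\infty)$ be bounded and measurable. Suppose that $M\equiv1$ or that {\rm(L)} holds. Suppose further that
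\[
u\le1\ \text{ on }[0,T]\times\Gamma_4,\qquad u(t)\le M(t)\ \text{ on }\Omega_4,\qquad\int_0^TM^{p-1}\le\tau
\]
and $\sigma(\Gamma_2\cap\{u(0)>0\})\le\delta(t_*)$. Then $u\le\frac14$ on $[t_*,T]\times\Gamma_1$.
\end{prop}

In particular, if $u(0)\le0$ on $\Gamma_2$, then the conclusion holds on $[0,T]\times\Gamma_1$.

The proof requires two lemmas at a fixed time $t$. Write $M=M(t)$, and let $\psi$ be harmonic in $\Omega_4$ with the boundary values
\[
\psi_0(x)=(|x|_\infty-1)^++M(|x|_\infty-3)^+ .
\]
Then $0\le\psi\le4M$, and on $\Omega_3$ the function $\psi_0$ is $1$-Lipschitz and independent of $t$. Fix $\beta\le\alpha/4$ with $1/\beta\in\mathbb N$. Set
\[
\omega(s)=Ms+s^\beta,\qquad S_s=\Gamma_{2+s}\times(0,s).
\]

\begin{lemma}\label{lbarrier}
Let $z\in\overline{\Gamma_2}$ and $s\le\frac12$, and let $f\ge0$ be a bounded element of $W^{1,p}(\Omega_{2s}(z))$. Then
\[
\int_{\Omega_s(z)}|\nabla\psi|^pf^p\le C\omega(s)^p\Big(\int_{\Omega_{2s}(z)}|\nabla f|^p+s^{1-p}\int_{\Gamma_{2s}(z)}f^p\Big).
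\]
\end{lemma}
\begin{proof}
Let $o(r)=\sup_{\Omega_r(z)}|\psi-\psi_0(z)|$ for $r\le1$. Apply (E3) to $\pm(\psi-\psi_0(z))-r$. This gives
\begin{equation}\label{orec}
o(r')\le r+C(r'/r)^\alpha o(r)\qquad(r'\le r\le1),
\end{equation}
and under (L) the same holds with $\alpha=1$. We claim that $o(r)\le C\omega(r)$. Using \eqref{orec} for the pair $r,r^{1/2}$ one finds $o(r)\le CMr^{2\beta}$. This proves the claim if $M\le r^{-\beta}$, and hence always if $M=1$. Otherwise (L) holds. Put $r_i=r^{i\beta}$. Then $o(r_0)/r_0\le4M$ and
\[
o(r_{i+1})/r_{i+1}\le r^{-\beta}+C\,o(r_i)/r_i\le M+C\,o(r_i)/r_i .
\]
After $1/\beta$ steps we reach $o(r)\le CMr$, and the claim follows.

Consequently $|\psi-\psi_0|\le C\omega(s)$ on $\Omega_{2s}(z)$. Let $\eta$ be a cut-off function for $B_s(z)\subset B_{2s}(z)$. Test the equation for $\psi$ with $(\psi-\psi_0)(f\eta)^p$. Young's inequality and $s\le\omega(s)$ give
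\[
\int|\nabla\psi|^p(f\eta)^p\le C\omega(s)^p\int_{\Omega_{2s}(z)}\big(|\nabla f|^p+s^{-p}f^p\big).
\]
Finally, integration along vertical segments bounds $s^{-p}\int_{\Omega_{2s}(z)}f^p$ by a multiple of the bracket in the statement.
\end{proof}

The strip $S_s$ is covered, up to a null set, by half cubes $\Omega_s(z)$ with $z\in\overline{\Gamma_2}$ whose doubles have bounded overlap and lie in $S_{2s}$. So the lemma can be summed over the strip.

\begin{lemma}\label{lflux}
Let $u\in W^{1,p}(\Omega_4)$ with $u\le M$ on $\Omega_4$ and $u\le1$ on $\Gamma_4$. Let $k\ge0$, $s\le\frac12$ and $w=(u-\psi-k)^+$. Then
\[
\int_{\Omega_4}a(\nabla u)\cdot\nabla w\ge c\int_{S_s}|\nabla w|^p-C\int_{S_s\cap\{w>0\}}|\nabla\psi|^p-C\Big(\frac{\omega(s)}s\Big)^{p-1}\int_\Gamma w .
\]
\end{lemma}
\begin{proof}
The function $w$ vanishes on the lateral boundary and on $\Gamma_4\setminus\Gamma_2$. Let $\chi_s=(1-\operatorname{dist}_\infty(\,\cdot\,,\Gamma_2)/s)^+$. Then $(1-\chi_s)w\in W^{1,p}_0(\Omega_4)$. Since $\psi$ is harmonic,
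\[
\int a(\nabla u)\cdot\nabla w=\int\big(a(\nabla u)-a(\nabla\psi)\big)\cdot\nabla w+\int a(\nabla\psi)\cdot\nabla(\chi_sw).
\]
The first integrand on the right is nonnegative everywhere. On $\{w>0\}$ it is at least $c|\nabla w|^p-C|\nabla\psi|^p$, and we use this on $S_s$ only. The part of the second integral which contains $\chi_s\nabla w$ is handled by Young's inequality.

It remains to estimate $s^{-1}\int_{S_s}|\nabla\psi|^{p-1}w$. Let $Q=\Omega_s(z)$ be one of the half cubes and let $\bar w$ be the mean of $w$ over $\Gamma_s(z)$. Lemma~\ref{lbarrier} with $f=1$ gives $\int_Q|\nabla\psi|^{p-1}\le C(\omega(s)/s)^{p-1}s^d$. Moreover $\|w-\bar w\|_{L_p(Q)}\le Cs\|\nabla w\|_{L_p(Q)}$. Hence for every $\kappa>0$
\begin{align*}
s^{-1}\int_Q|\nabla\psi|^{p-1}w
&\le s^{-1}\bar w\int_Q|\nabla\psi|^{p-1}+s^{-1}\int_{Q\cap\{w>0\}}|\nabla\psi|^{p-1}|w-\bar w|\\
&\le C\Big(\frac{\omega(s)}s\Big)^{p-1}\int_{\Gamma_s(z)}w+\kappa\int_Q|\nabla w|^p+C_\kappa\int_{Q\cap\{w>0\}}|\nabla\psi|^p .
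\end{align*}
Sum over $Q$ and take $\kappa$ small.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pdg}}]
Let $\eps\in(0,\frac12]$, to be chosen later. The constants $c,C,C_0,C_1$ and the exponent $N_1$, which may grow from line to line, do not depend on $\eps$ or $j$. For $j\ge0$ put
\[
\eps_j=8^{-j}\eps,\qquad s_j(t)=\eps_j^{1/\beta}/M(t).
\]
Then $2s_{j+1}\le s_j$. Since $\omega(s_j)/s_j=M+\eps_j^{1-1/\beta}M^{1-\beta}$, Young's inequality gives
\begin{equation}\label{omega}
\omega(s_j)\le2\eps_j,\qquad\big(\omega(s_j)/s_j\big)^{p-1}\le CM^{p-1}+C\eps_j^{-N_1}.
\end{equation}
Let $g(t)=C_0\int_0^tM^{p-1}$ and
\[
w_j=\big(u-\psi-g-\tfrac18(1-2^{-j})\big)^+,\qquad E_j(t)=\int_{S_{s_j(t)}}|\nabla w_j(t)|^p .
\]
As in Lemma~\ref{lexist}, $\psi$ is measurable in $t$. The trace of $w_j$ lies in $[0,1]$, is supported in $\overline{\Gamma_2}$, and does not change if $\psi$ is replaced by $(|x|_\infty-1)^+$. Since $u(t)$ is harmonic, $\int a(\nabla u)\cdot\nabla\phi$ depends only on the trace of $\phi$ if $\phi$ vanishes on the lateral boundary. Therefore \eqref{chain} gives
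\[
\frac12\frac d{dt}\int_\Gamma w_j^2=-\int_{\Omega_4}a(\nabla u)\cdot\nabla w_j-C_0M^{p-1}\int_\Gamma w_j .
\]
Apply Lemma~\ref{lflux} and \eqref{omega}, and fix $C_0$ so large that the last term cancels the part containing $M^{p-1}$. Then
\begin{equation}\label{diff}
\frac d{dt}\int_\Gamma w_j^2+cE_j\le C\int_{S_{s_j}\cap\{w_j>0\}}|\nabla\psi|^p+C\eps_j^{-N_1}\int_\Gamma w_j .
\end{equation}

We may assume that $t_*\le T$. Choose $j_0\ge0$ with $2^{-j_0}\le t_*$ and put $t_j=(2^{-j_0}-2^{-j})^+$. Define
\[
Y_j=\sup_{[t_j,T]}\int_\Gamma w_j^2+\int_{t_j}^TE_j,\qquad A_j(t)=\sigma(\{w_j(t)>2^{-j-5}\}).
\]
Then $A_j\le C4^jY_j$ on $[t_j,T]$. Write $\delta=\delta(t_*)$, so that $\int_\Gamma w_j(0)^2\le\delta$. By Lemma~\ref{lbarrier} with $f=1$ and \eqref{omega}, the right hand side of \eqref{diff} for $j=0$ is at most $C\eps^{-N_1}M^{p-1}$. Hence
\begin{equation}\label{Y0}
Y_0\le C\delta+C\eps^{-N_1}\tau .
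\end{equation}

\smallskip\noindent{\bf Step 1.}
The function $f=\min(1,(2^{j+5}w_j-1)^+)$ equals $1$ on $\{w_{j+1}>0\}$, and $\int_\Gamma f^p\le A_j$. By Lemma~\ref{lbarrier} and \eqref{omega},
\[
\int_{S_{s_{j+1}}\cap\{w_{j+1}>0\}}|\nabla\psi|^p\le C(2^j\eps_j)^pE_j+C\eps_j\big(M^{p-1}+\eps_j^{-N_1}\big)A_j .
\]
Here $(2^j\eps_j)^p\le\eps$ and $\eps_j\int_{t_j}^TM^{p-1}A_j\le C\eps Y_j$. Also $\int_\Gamma w_{j+1}^2\le\int_\Gamma w_{j+1}\le A_j$. We integrate \eqref{diff} for $j+1$. If $j<j_0$ we start at time $0$. If $j\ge j_0$ we first multiply by a cut-off function which rises from $0$ at $t_j$ to $1$ at $t_{j+1}$ with slope $2^{j+1}$. In both cases
\begin{equation}\label{rec0}
Y_{j+1}\le C\delta\,1_{j<j_0}+C\eps Y_j+C\eps_j^{-N_1}\int_{t_j}^TA_j .
\end{equation}

\smallskip\noindent{\bf Step 2.}
Fix $q>p$ such that the trace maps $W^{1,p}(\Omega_3)$ into $L_q(\Gamma_3)$. Apply this embedding to $\chi_{s_j}\min(1,(2^{j+6}w_j-1)^+)$, and estimate the term with $\nabla\chi_{s_j}$ along vertical segments. On $[t_j,T]$ one obtains
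\[
A_j^{p/q}\le C2^{jp}E_j+Cs_j^{1-p}4^jY_j .
\]
The function $s_j^{1-p}=\eps_j^{-(p-1)/\beta}M^{p-1}$ has integral at most $\eps_j^{-(p-1)/\beta}$. Thus $\int_{t_j}^TA_j^{p/q}\le C\eps_j^{-N_1}Y_j$. Put $\gamma_1=1-p/q$. Since $A_j^{\gamma_1}\le C4^jY_j^{\gamma_1}$, inequality \eqref{rec0} becomes
\[
Y_{j+1}\le C_1\big(\delta\,1_{j<j_0}+\eps Y_j+\eps_j^{-N_1}Y_j^{1+\gamma_1}\big).
\]

\smallskip\noindent{\bf Step 3.}
Let $b=8^{N_1/\gamma_1}$. Choose $\eps$ with $3C_1b\eps\le1$, and then $y>0$ with $3C_1b\eps^{-N_1}y^{\gamma_1}\le1$. Choose $\tau$ so small that $C_0\tau\le\frac18$ and the last term in \eqref{Y0} is at most $y/2$. None of these choices involves $t_*$. Finally choose $\delta$ so that $Y_0\le y$ and $3C_1\delta\le yb^{-j_0}$. By induction $Y_j\le yb^{-j}$ for all $j$. Hence $u\le\psi_0+g+\frac18\le\frac14$ on $[t_*,T]\times\Gamma_1$.
\end{proof}

\section{Expansion of positivity}\label{S4}

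In this section we pass from a lower bound on a set of positive measure to a pointwise lower bound at a prescribed later time. Condition (L) is not used. The moving level in the next lemma corresponds to the exponential change of the time variable in \cite{DGV}.

\begin{lemma}\label{lenergy}
Let $u\ge0$ be a solution on $I\times\Omega_4$.
\begin{itemize}
\item[\rm(a)] If $K\colon I\to(0,\infty)$ is Lipschitz and nonincreasing, then
\[
\int_IK(t)^{p-2}\,\cE_{K(t)}(u(t))\,dt\le C+C\int_IK(t)^{p-2}\,dt .
\]
\item[\rm(b)] For every $\delta_0\in(0,1]$ there are $\kappa_0,\theta_0\in(0,1)$ with the following property. If $0\in I$, $k>0$ and $\sigma(\Gamma_2\cap\{u(0)\ge k\})\ge\delta_0$, then $\sigma(\Gamma_3\cap\{u(t)\ge\kappa_0k\})\ge\delta_0/2$ for all $t\in I\cap[0,\theta_0k^{2-p}]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta$ be a cut-off function and $F=K^{-2}\int_\Gamma((K-u)^+)^2\eta^p$. Differentiate using \eqref{chain}. The terms with $K'$ add up to $2K'K^{-3}\int_\Gamma(K-u)^+u\,\eta^p\le0$. So Young's inequality gives
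\[
F'+cK^{-2}\int_{\{u<K\}}|\nabla u|^p\eta^p\le CK^{p-2}.
\]
As $0\le F\le C$, Statement (a) follows with $\eta$ adapted to $B_3\subset B_4$. For (b) take $K=k$ and $\eta$ adapted to $B_2\subset B_3$. Then
\[
\int_{\Gamma_3}\min(1,2u(t)/k)\ge\int_\Gamma\eta^p-F(t)\ge\delta_0-Ck^{p-2}t ,
\]
and it suffices to take $\theta_0$ and $\kappa_0$ to be small multiples of $\delta_0$.
\end{proof}

\begin{prop}\label{pexp}
For every $\delta_0\in(0,1]$ there is a $T_1>0$ such that the following is valid. Let $J=(0,T_1]$ if $p<2$ and $J=[T_1,\infty)$ if $p\ge2$. For every compact $J_0\subset J$ there is a $c>0$ such that, whenever $T\in J_0$ and $u\ge0$ is a solution on $[0,T]\times\Omega_4$,
\[
\sigma(\Gamma_2\cap\{u(0)\ge1\})\ge\delta_0\quad\text{implies}\quad u(T)\ge c\ \text{ on }\Gamma_1 .
\]
\end{prop}
\begin{proof}
Let $C_1>0$ and $t_*\in(0,\tau]$ be given, and let $\kappa\in(0,1)$ be small depending on $C_1,t_*,\delta_0$. Suppose that $u(t_1)$ is harmonic and that, for some $K>0$,
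\begin{equation}\label{good}
\sigma(\Gamma_3\cap\{u(t_1)\ge K\})\ge\delta_0/2,\qquad\cE_K(u(t_1))+\cE_{2\kappa K}(u(t_1))\le C_1 .
\end{equation}
Lemma~\ref{lslice}(a) gives $u(t_1,e)\ge cK$, with $c$ independent of $\kappa$. Then Lemma~\ref{lslice}(b) gives $\sigma(\Gamma_3\cap\{u(t_1)\le\kappa K\})\le C\kappa^\gamma\le\delta(t_*)$. Apply Proposition~\ref{pdg} with $M\equiv1$ to $1-u/k$, suitably rescaled in time. We find
\begin{equation}\label{later}
u(t_1+tk^{2-p})\ge\tfrac34k\ \text{ on }\Gamma_1\qquad\text{for all }k\in(0,\kappa K]\text{ and }t\in[t_*,\tau],
\end{equation}
provided $t_1+tk^{2-p}\le T$.

To find $t_1$, apply Lemma~\ref{lenergy}(a) to $K(t)$ and to $2\kappa K(t)$. It shows that there is a $C_1$, independent of $\kappa$, such that the second part of \eqref{good} holds for some $t_1\in I$, with $K=K(t_1)$, as soon as
\begin{equation}\label{long}
\int_IK(t)^{p-2}\,dt\ge1+(2\kappa)^{2-p}.
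\end{equation}
If $p\neq2$ we use this $C_1$ and $t_*=\tau$, and so fix $\kappa$. In each case below the first part of \eqref{good} holds on all of $I$ by Lemma~\ref{lenergy}(b).

{\bf Case I. Suppose $p>2$.} Take $K(t)=\kappa_0(\theta_0/t)^{1/(p-2)}$ and $I=[1,T_0]$. Then \eqref{long} holds for large $T_0$. Put $T_1=T_0+\tau(\kappa K(T_0))^{2-p}$. If $T\ge T_1$, then $k=(\tau/(T-t_1))^{1/(p-2)}$ satisfies $(\tau/T)^{1/(p-2)}\le k\le\kappa K(t_1)$. Now use \eqref{later} with $t=\tau$.

{\bf Case II. Suppose $p<2$.} Put $T_1=\theta_0$. Take $K(t)=\kappa^{-1}((T-t)/\tau)^{1/(2-p)}$ and $I=[T-\ell,T-\ell']$. Here $\ell\le\min J_0$ is so small that $K\le\kappa_0$ on $I$, and $\ell'>0$ is so small that \eqref{long} holds. Use \eqref{later} with $t=\tau$ and $k=\kappa K(t_1)\ge(\ell'/\tau)^{1/(2-p)}$.

{\bf Case III. Suppose $p=2$.} Put $T_1=\min(\theta_0,\tau)$, $K=\kappa_0$, $I=[0,T_1/4]$ and $t_*=T_1/4$. Lemma~\ref{lenergy}(a) gives \eqref{good} with $C_1=C/T_1$. So \eqref{later} proves the assertion for $T\in[T_1/2,T_1]$. Since $\sigma(\Gamma_1)\ge1\ge\delta_0$, it can be iterated to reach any larger $T$.
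\end{proof}

\section{H\"older continuity and the semigroup on $C(\Gamma)$}\label{S5}

We first prove a quantitative form of Theorem~\ref{tholder}(a). Oscillations are essential ones.

\begin{thm}\label{tosc}
There are $C,\alpha_0>0$, depending only on $d,p,\mu$, such that the following is valid. Let $k>0$ and $Q_s=[t_0-k^{2-p}s^{p-1},t_0]\times\Omega_s(z)$. If $u$ is a solution on $Q_r$ with $\osc_{Q_r}u\le k$, then $\osc_{Q_s}u\le Ck(s/r)^{\alpha_0}$ for all $s\le r$.
\end{thm}
\begin{proof}
Take $\delta_0=1$ in Proposition~\ref{pexp} and fix $T$ with $[T/2,T]\subset J$. Suppose that $u$ is a solution on $[-T,0]\times\Omega_4$ with $0\le u\le2$. Since $\sigma(\Gamma_2)\ge2$, one of $u$ and $2-u$ is at least $1$ at time $-T$ on a subset of $\Gamma_2$ of measure at least $1$. Say it is $u$. Then $u\ge c$ on $[-T/2,0]\times\Gamma_1$, with $c\le1$. Apply (E3) to $c-u(t)$. It gives $u\ge c/2$ on $[-T/2,0]\times\Omega_{4\lambda}$ for small $\lambda$. Put $\vartheta=1-c/4$ and decrease $\lambda$ until $\vartheta^{2-p}\lambda^{p-1}\le\frac12$. Repeating the argument at scale $\lambda^j$ and level $\vartheta^j$ shows that the oscillation on
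\[
[-T(\vartheta^{2-p}\lambda^{p-1})^j,0]\times\Omega_{4\lambda^j}
\]
is at most $2\vartheta^j$ for all $j$. These cylinders shrink geometrically, so the theorem follows by scaling.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tholder}}]
`(a)'. This is immediate from Theorem~\ref{tosc}.

`(b)'. Existence, uniqueness, order preservation and contractivity follow from Lemma~\ref{lexist}. Theorem~\ref{tosc} gives continuity for $t>0$, and also compactness by the Arzel\`a--Ascoli theorem. It remains to prove continuity at $(0,z)$. We may take $z=0$. Let $\ell$ be the limit as $r\downarrow0$ of the essential supremum of $u$ on $[0,r]\times\Omega_r$. Suppose that $\ell>\varphi(0)$. Let $\eps>0$ be small and $k=\varphi(0)+\eps$. For small $r$ one has $\varphi\le k$ on $\Gamma_{4r}$ and $u\le\ell+\eps$ on $[0,4r]\times\Omega_{4r}$. Apply Proposition~\ref{pdg} to $u-k$, at scale $r$ and level $\ell+\eps-k$, with $M\equiv1$. Then $u\le k+\frac14(\ell+\eps-k)$ on $\Gamma_r$ for small times. By (E3) the number $\ell$ satisfies the same bound. Letting $\eps\downarrow0$ gives $\ell\le\varphi(0)$, a contradiction. The same argument applies to $-u$.
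\end{proof}

Since no regularity in $(t,x)$ was required, the vector field can be adapted to a given solution. The next corollary covers fluxes $a(t,x,u,\nabla u)$ and bounded potentials of either sign. For $p=2$ the construction in its proof is the one for quasiharmonic fields in \cite{IS}, up to the choice of the matrix.

\begin{cor}\label{cquasi}
Let $u$ belong to the function class in the definition of a solution. Let $F$ be a measurable vector field with
\[
F\cdot\nabla u\ge\mu|\nabla u|^p-c_0,\qquad|F|\le\mu^{-1}|\nabla u|^{p-1}+c_0
\]
for some $c_0\ge0$. Suppose that $-\divv F=f_0$ in $\Omega$ and $\partial_tu+F\cdot\nu=f_1$ on $\Gamma$ weakly, with $f_0$ and $f_1$ bounded. Then the trace of $u$ is locally H\"older continuous.
\end{cor}
\begin{proof}
We work in the flat model. Adding the bounded field $(f_1\varrho+\int_0^{x_d}f_0)\,e$ to $F$ removes $f_0$ and $f_1$. Next add a tangential variable $y$, and replace $u$ by $u+\Lambda y$ and $F$ by $(\Lambda^{p-1},F)$. For large $\Lambda$ this reduces the problem to the case $c_0=0$, in dimension $d+1$ and with a smaller $\mu$.

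It now suffices to find an admissible $a$ with $a(\nabla u)=F$. Where $\nabla u=0$ take $a(\xi)=|\xi|^{p-2}\xi$. Elsewhere write $\mathbf n=\nabla u/|\nabla u|$ and $F=f|\nabla u|^{p-1}(\mathbf n+v)$ with $v\perp\mathbf n$. Then $\mu\le f\le\mu^{-1}$ and $|v|\le\mu^{-2}$. Let $S$ be the symmetric matrix which equals $1$ on $\mathbf n$ and $\eps^{-1}$ on $\mathbf n^\perp$, and let $R\zeta=(\zeta\cdot\mathbf n)v-(\zeta\cdot v)\mathbf n$. Put
\[
a(\xi)=f\,|S\xi|^{p-2}S(I+\eps R)S\xi .
\]
Then $a(\nabla u)=F$ and $a(\xi)\cdot\xi=f|S\xi|^p$. The Jacobian of $\zeta\mapsto|\zeta|^{p-2}\zeta$ is symmetric with eigenvalues $|\zeta|^{p-2}$ and $(p-1)|\zeta|^{p-2}$. So its product with $I+\eps R$ is positive definite if $\eps$ is small in terms of $p$ and $\mu$. Hence $a$ is admissible.
\end{proof}

\section{The Harnack inequality}\label{S6}

Throughout this section we assume (L), and $a$ may depend on $t$. The first lemma is the point where we exploit (L) a second time. It shows that the flux from the interior reaches a fixed proportion of the boundary, so that large interior values cannot persist unnoticed.

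\begin{lemma}\label{ltail}
There is a $\delta_1\in(0,1]$ such that the following is valid. Let $u\ge0$ be a solution on $[0,T]\times\Omega_4$ and let $k>0$. If $\sigma(\Gamma_3\cap\{u(t)>k\})\le\delta_1$ for all $t\in[0,T]$, then
\[
\int_0^Tu(t,e)^{p-1}\,dt\le C(k+k^{p-1}T).
\]
\end{lemma}
\begin{proof}
Fix a time at which $h=u(t)$ is harmonic and (L) holds, and put $m=h(e)$. By Lemma~\ref{lenergy}(a) it suffices to show that
\begin{equation}\label{tailslice}
(m/k)^{p-1}\le C(1+\cE_{2k}(h)).
\end{equation}
Let $G$ be harmonic in $\Omega_2$ with boundary values $(x_d-1)^+$. By (E2) and comparison, $h\ge cmG$. Applying (E3) to $1-G$ at the top face and then the elliptic Harnack inequality, one finds $G(e)\ge c$. So (E2) and (L) give
\[
cx_d^N\le G\le2Lx_d\quad\text{on }\Gamma_{3/2}\times(0,\tfrac12).
\]
Let $\kappa>0$ be small, $s\le\kappa/(4L)$ and $\chi=\min(1,x_d/s)$. Let $\eta$ be a cut-off function for $B_{1/2}\subset B_1$. Test the equation for $G$ with $(\kappa-G)^+\eta^p\chi$. Then
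\[
\int_{\{G<\kappa\}}|\nabla G|^p\eta^p\chi\le C\kappa^p+C\kappa s^{-1}\int_{\Gamma_1\times(0,s)}|\nabla G|^{p-1}.
\]
Above each point of $\Gamma_{1/2}$ the function $G$ is at most $\kappa/2$ at height $s$ and at least $\kappa$ at height $C\kappa^{1/N}$. So the left hand side is at least $c\kappa^{p-\gamma}$. Fix $\kappa$ such that this is at least twice the term $C\kappa^p$. Then $\int_{\Gamma_1\times(0,s)}|\nabla G|^{p-1}\ge cs$ for all $s\le s_0$, where $s_0\le\frac14$ is a constant. The inequalities of H\"older and Caccioppoli yield
\[
\int_{\Gamma_{3/2}\times(0,2s)}G^p\ge cs^{p+1}.
\]
But $G\le4Ls$ on this strip. Hence there are a constant $\delta_1$ and a set $A\subset\Gamma_{3/2}$ with $\sigma(A)\ge2\delta_1$ such that above each point of $A$ one has $G\ge cs$, and so $h\ge c'ms$, at some height below $2s$.

Now take $s=2k/(c'm)$. If $m=0$ or $s>s_0$, then \eqref{tailslice} is trivial. Otherwise $h\le k$ on a subset of $A$ of measure at least $\delta_1$, and \eqref{vert} gives $\delta_1\le Cs^{p-1}\cE_{2k}(h)$. This is \eqref{tailslice}.
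\end{proof}

\begin{lemma}\label{lpoint}
There are $k_0,\delta_2\in(0,1]$ such that the following is valid. Let $u\ge0$ be a solution on $[-1,0]\times\Omega_8$ with $u\le1$ on $[-1,0]\times\Gamma_8$ and $u(0,0)\ge\frac12$. Then $\sigma(\Gamma_3\cap\{u(t)>k_0\})\ge\delta_2$ for some $t\in[-1,0]$.
\end{lemma}
\begin{proof}
Let $k_0\le\frac18$ and $\delta_2=\min(\delta_1,\delta(k_0))$, and suppose that the conclusion fails. By \eqref{carl} one has $u(t)\le M(t):=1+Cu(t,e)$ on $\Omega_4$. Lemma~\ref{ltail} gives $\int_{-k_0}^0M^{p-1}\le Ck_0$, which is at most $\tau$ if $k_0$ is small. Proposition~\ref{pdg}, applied to $u-k_0$ on $[-k_0,0]$, gives $u(0,0)\le\frac38$. This is a contradiction.
\end{proof}

For $p<2$, iterating Proposition~\ref{pexp} loses too much to reach the critical exponent. We use the conservation of mass instead.

\begin{lemma}\label{lmass}
Let $2-\frac1d<p<2$. There are $T_3,c>0$ such that the following is valid. Let $T\in[T_3/2,T_3]$ and let $u\ge0$ be a solution on $[0,T]\times\Omega_8$ with $\int_{\Gamma_1}u(0)\ge1$. Then $u(T)\ge c$ on $\Gamma_1$.
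\end{lemma}
\begin{proof}
Let $v$ be the solution on $\Omega_8$ with lateral value $0$ whose initial value is the multiple of $u(0)1_{\Gamma_1}$ with integral $1$. By Lemma~\ref{lexist} one has $0\le v\le u$ and $\int_\Gamma v(t)\le1$. Put $m(t)=v(t,e)$.

\smallskip\noindent{\bf Step 1.}
We use Nash's argument for $y(t)=\int_\Gamma v(t)^2$. Let $q=(d-1)p/(d-p)$, so that $q>2$. The trace inequality gives $y'\le-c\|v\|_{L_q(\Gamma)}^p$, and H\"older's inequality gives $y\le\|v\|_{L_q(\Gamma)}^{q'}$. Since $p/q'=d(p-1)/(d-1)>1$, it follows that $y(t)$ is bounded by a constant depending on $t>0$, but not on $u$.

\smallskip
In the next two steps let $k>0$ and $T'\le k^{2-p}$, and suppose that
\begin{equation}\label{alt}
\sigma(\Gamma_3\cap\{v(t)>k\})\le\delta_1\quad\text{for all }t\in[0,T'].
\end{equation}
Then $\int_0^{T'}m^{p-1}\le Ck$ by Lemma~\ref{ltail}. The constants will not depend on $k$ or $T'$.

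\smallskip\noindent{\bf Step 2.}
Let $A_\eps=\{x\in\Gamma:\frac32-\eps<|x|_\infty<2+\eps\}$. We show that $v\le Ck$ on $[0,T']\times A_0$. Put $K_i=2^ik$ and $r_i=2^{-i\gamma_2}$, where $\gamma_2=(2-p)/(2(N+1)(p-1))$. For a large constant $i_0$ put $\eps_i=8\sum_{i_0<j\le i}r_j\le\frac12$.

Let $i>i_0$ and suppose that $v\le K_i$ on $[0,T']\times A_{\eps_i}$. Let $z\in A_{\eps_{i-1}}$. By \eqref{carl} and (E2),
\[
v(t)\le K_iM(t)\ \text{ on }\Omega_{4r_i}(z),\qquad\text{where }M=1+Cr_i^{-N}m/K_i .
\]
At scale $r_i$ and level $K_i$ the integral in Proposition~\ref{pdg} is
\[
K_i^{p-2}r_i^{1-p}\int_0^{T'}M^{p-1}\le Cr_i^{1-p}2^{-i(2-p)}+Cr_i^{-(N+1)(p-1)}2^{-i}\le C2^{-i(2-p)/2}.
\]
This is at most $\tau$ if $i_0$ is large. Moreover $v(0)=0$ on $A_{1/2}$. So $v\le K_i/4$ on $[0,T']\times\Gamma_{r_i}(z)$. Hence $v\le K_{i-1}$ on $[0,T']\times A_{\eps_{i-1}}$. Since $v$ is bounded, the hypothesis holds for large $i$. By downward induction $v\le K:=2^{i_0}k$ on $[0,T']\times A_0$.

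\smallskip\noindent{\bf Step 3.}
Let $\eta$ be a cut-off function for $B_{5/3}\subset B_{11/6}$ and let $Z=\Omega\cap\operatorname{supp}\nabla\eta$. By Step~2, \eqref{carl} and (E2) one has $(v-K)^+\le Cm$ on a fixed neighbourhood of $Z$ in $\Omega$, and the trace of $(v-K)^+$ vanishes there. Caccioppoli's inequality gives $\int_{Z\cap\{v>K\}}|\nabla v|^{p-1}\le Cm^{p-1}$. On the other hand $\int_{Z\cap\{v<K\}}|\nabla v|^{p-1}\le CK^{p-1}(1+\cE_K(v))$. Using Lemma~\ref{lenergy}(a) we obtain
\[
\Big|\int_\Gamma v(T')\eta-1\Big|\le C\int_0^{T'}\!\!\int_Z|\nabla v|^{p-1}\le Ck .
\]
Fix $k$ such that the right hand side is at most $\frac12$. Then \eqref{alt} implies $\int_{\Gamma_2}v(T')\ge\frac12$.

\smallskip\noindent{\bf Step 4.}
Write $T_1(\delta_0)$ for the number in Proposition~\ref{pexp}, and put
\[
T_3=k^{2-p}\min\big(1,T_1(2^{1-d}\delta_1)\big).
\]
By Step~1 and the Cauchy--Schwarz inequality there are constants $k',\delta'\in(0,1]$ such that $t\ge T_3/4$ and $\int_{\Gamma_2}v(t)\ge\frac12$ imply $\sigma(\Gamma_2\cap\{v(t)\ge k'\})\ge\delta'$. Put $\ell=\min(T_3/4,\,(k')^{2-p}T_1(\delta'))$ and $T'=T-\ell$. If \eqref{alt} holds, apply Proposition~\ref{pexp} from time $T'$, at scale $1$ and level $k'$. If \eqref{alt} fails at some $t\le T'$, then $T-t\in[\ell,T_3]$, and we apply Proposition~\ref{pexp} from time $t$, at scale $2$ and level $k$. In both cases $u(T)\ge v(T)\ge c$ on $\Gamma_1$.
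\end{proof}

The next theorem gives the implication (ii)$\Rightarrow$(i) of Theorem~\ref{tmain}, by scaling and a change of charts. Its proof starts with a point selection of Krylov--Safonov type, as in \cite{DGV}.

\begin{thm}\label{tharnack}
Let $p>2-\frac1d$. There are $\theta,c>0$, depending only on $d,p,\mu,L$, such that every solution $u\ge0$ on $[-1,\theta]\times\Omega_{17}$ with $u(0,0)\ge1$ satisfies $u(\theta)\ge c$ on $\Gamma_1$.
\end{thm}
\begin{proof}
If $p<2$ put $b=d-1$. If $p\ge2$, let $T_1$ and $c$ be as in Proposition~\ref{pexp} for $\delta_0=2^{1-d}\delta_2$ and $J_0=\{T_1\}$, and choose $b\ge1$ with $2^{-b}\le c$. In both cases $b(2-p)<p-1$. Let $\rho_0>0$ be small, and put $K_i=2^{i+1}$ and $\rho_i=\rho_0K_i^{-1/b}$. Then
\[
\sum_i\rho_i\le C\rho_0,\qquad\sum_iK_i^{2-p}\rho_i^{p-1}\le C\rho_0^{p-1}.
\]
Start with $(t_0,z_0)=(0,0)$. Suppose that $u(t_i,z_i)\ge K_i/2$. If $u$ exceeds $K_i$ somewhere on $[t_i-K_i^{2-p}\rho_i^{p-1},t_i]\times\Gamma_{8\rho_i}(z_i)$, let $(t_{i+1},z_{i+1})$ be such a point. For small $\rho_0$ all these cylinders lie in $(-1,0]\times\Gamma_1$. Since $u$ is bounded, the process stops at some $i$. Write $K=K_i$, $\rho=\rho_i$ and $z=z_i$. Lemma~\ref{lpoint} at scale $\rho$ and level $K$ provides a $t'\in(-1,0]$ with $|t'|\le C\rho_0^{p-1}$ and
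\begin{equation}\label{bump}
\sigma\big(\Gamma_{3\rho}(z)\cap\{u(t')>k_0K\}\big)\ge\delta_2\rho^{d-1},\qquad K=(\rho_0/\rho)^b .
\end{equation}

{\bf Case I. Suppose $p<2$.} By \eqref{bump} one has $\int_{\Gamma_1}u(t')\ge\lambda:=k_0\delta_2\rho_0^{d-1}$. Put $\theta=\frac12T_3\lambda^{2-p}$. Since $(d-1)(2-p)<p-1$, we can fix $\rho_0$ so small that $|t'|\le\theta$. Lemma~\ref{lmass}, applied on $[t',\theta]$ at scale $1$ and level $\lambda$, gives $u(\theta)\ge c\lambda$ on $\Gamma_1$.

{\bf Case II. Suppose $p\ge2$.} Fix $\rho_0$. Let $r_j=2^{j+1}\rho$ and
\[
\lambda_j=2^{-bj}k_0K=k_0(2\rho_0/r_j)^b .
\]
Let $n$ be the index with $r_n\in(2,4]$. Starting from \eqref{bump}, apply Proposition~\ref{pexp} around $z$, at scale $r_j$ and level $\lambda_j$, for $j=0,\dots,n-1$. The $j$-th step takes the time $T_1\lambda_j^{2-p}r_j^{p-1}$ and yields $u\ge\lambda_{j+1}$ on $\Gamma_{r_j}(z)$. This is the hypothesis for the next step, because $\sigma(\Gamma_{1/2})\ge1$. These times are a fixed multiple of $r_j^{b(p-2)+p-1}$, so there is a constant $\theta$ with
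\[
T_1\sum_{j=0}^n\lambda_j^{2-p}r_j^{p-1}\le\theta .
\]
After $n$ steps the time which remains until $\theta$ lies between $T_1\lambda_n^{2-p}r_n^{p-1}$ and $\theta+1$. Both $r_n$ and $\lambda_n$ lie between positive constants. A last application of Proposition~\ref{pexp} gives $u(\theta)\ge c$ on $\Gamma_{r_n}(z)\supset\Gamma_1$.
\end{proof}

\section{Necessity of the conditions}\label{S7}

In this section we assume (H). Flatten the boundary near any point and rescale by any sufficiently small factor. Then (H) takes the following form, with constants $C_H>\theta>0$ and $R\ge8$ which do not depend on the point or the factor.
\begin{itemize}
\item[(H$'$)] Let $z\in\Gamma_1$, $r\le1$, $k>0$ and $\lambda=k^{2-p}r^{p-1}$. If $v\ge0$ is a solution on $[t_0-C_H\lambda,t_0+C_H\lambda]\times\Omega_R$ with $v(t_0,z)=k$, then $v(t_0+\theta\lambda)\ge k/C_H$ on $\Gamma_r(z)$.
\end{itemize}
Both arguments below compare the mass that (H$'$) produces with the mass that is available. Together they complete the proof of Theorem~\ref{tmain}.

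\begin{prop}
One has $p>2-\frac1d$.
\end{prop}
\begin{proof}
Suppose not. Then $p<2$ and $b:=(p-1)/(2-p)\le d-1$. Let $\rho$ be small and $K=\rho^{-b}$, so that $K^{2-p}\rho^{p-1}=1$. Let $v$ be the solution on $\Omega_R$ with lateral value $0$ and $v(0)=K1_{\Gamma_{2\rho}}$. Then $0\le v\le K$ and
\[
\int_\Gamma v(t)\le C\rho^{d-1-b}\le C
\]
for all $t\ge0$. Proposition~\ref{pdg}, applied to $K-v$ at scale $\rho$ and level $K$, gives $v(\tau,0)\ge\frac34K$. By the mass bound and continuity there is a constant $k_1$ such that $v(\tau)$ takes every value $k\in[k_1,K/2]$ on $\Gamma_1$.

Put $\lambda=\tau/C_H$ and define $r_k=ck^{-1/b}$ by $k^{2-p}r_k^{p-1}=\lambda$. Increasing $k_1$, we may assume that $r_k\le1$. By (H$'$), the set $\{v(\tau+\theta\lambda)\ge k/C_H\}$ has measure at least $ck^{-(d-1)/b}$ for all these $k$. Therefore
\[
\int_{k_1}^{K/2}k^{-(d-1)/b}\,dk\le C\rho^{d-1-b}.
\]
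Let $\rho\downarrow0$. If $b<d-1$, the right hand side tends to $0$ and the left hand side does not. If $b=d-1$, the left hand side tends to infinity. Either way we have a contradiction.
\end{proof}

\begin{prop}
If $a$ is independent of $t$, then {\rm(L)} is valid.
\end{prop}
\begin{proof}
Let $h$ be harmonic in $\Omega_{2R}$, with $0<h\le1$ and $h=0$ on $\Gamma_{2R}$. By \eqref{carl} it suffices to prove that $h(se)\le Cs$ for all $s\le\frac14$. Put $k=\kappa h(se)$ and $T=k^{2-p}s^{p-1}$, where $\kappa$ is a small constant. Let $v$ be the solution on $\R\times\Omega_R$ which vanishes for $t\le0$, has lateral value $h$ for $0<t<T$, and has lateral value $0$ for $t>T$. It is obtained by using Lemma~\ref{lexist} twice. Then $v\ge0$, and $v(t)\ge h$ for almost every $t\in(0,T)$ by (E1).

We first bound the mass. Let $\Phi'(r)=\min(1,r^+/\eps)$, $\Phi(0)=0$ and $\phi=\Phi'(v-h)$, extended by zero outside $\Omega_R$. Let $\eta$ be a cut-off function for $B_R\subset B_{3R/2}$. On $(0,T)$ one has
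\[
\frac d{dt}\int_\Gamma\Phi(v)=-\int a(\nabla v)\cdot\nabla\phi\le-\int a(\nabla h)\cdot\nabla\phi\le-\int a(\nabla h)\cdot\nabla\eta\le C .
\]
The first inequality is monotonicity. The second holds because $\eta-\phi\ge0$ and $h$, extended by zero, is a subsolution. The third is Caccioppoli's inequality. Let $\eps\downarrow0$ and use Lemma~\ref{lexist}(c). Then $\int_\Gamma v(t)\le CT$ for all $t$.

Now work at scale $s$ and level $k$, where $(0,T)$ becomes an interval of length $1$. By Lemma~\ref{lenergy}(a) there is a $t_0\in(0,T)$ at which the rescaled function is harmonic, has $\cE_1\le C$, and is at least $1/\kappa$ at $e$. If $\kappa$ is small, Lemma~\ref{lslice}(b) provides a $z\in\Gamma_{3s}$ with $v(t_0,z)>k/2$. Since $v$ is a solution for all times, (H$'$) applies with $r=1$. It shows that $\int_\Gamma v(t)\ge ck$ at some later time. Hence $k\le CT=Ck^{2-p}s^{p-1}$, that is, $k\le Cs$.
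\end{proof}

We do not know whether (L) is necessary when $a$ depends on $t$. We finish with some examples.

\begin{exam}\label{exam}
(a) Let $a(\xi)=|\xi|^{p-2}\xi$ and suppose that $\Omega$ satisfies a uniform exterior ball condition. This includes all convex domains and all $C^{1,1}$-domains. Let $h,z,r$ be as in (L), and let $B(y,r/4)$ be an exterior ball touching at $z$. On $\Omega\cap B(y,r/2)$ the function $h$ lies below the radial $p$-harmonic function which is $0$ on $\partial B(y,r/4)$ and $1$ on $\partial B(y,r/2)$. This proves (L). So on these domains (H) holds precisely for $p>2-\frac1d$.

(b) Let $\Omega$ be of class $C^{1+\kappa}$ and $a=(A\xi\cdot\xi)^{(p-2)/2}A\xi$. Here $A(t,x)$ is symmetric, bounded and uniformly elliptic, H\"older continuous in $x$ uniformly in $t$, and merely measurable in $t$. Then (L) follows from the boundary gradient estimate in \cite{Lie}, and again (H) holds precisely for $p>2-\frac1d$.

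(c) Let $\Omega\subset\R^2$ have a corner of opening $\vartheta\in(\pi,2\pi)$. In polar coordinates, $r^{\pi/\vartheta}\sin(\pi\phi/\vartheta)$ violates (L) for the Laplacian. For general $p$ the positive homogeneous $p$-harmonic function in the sector has degree less than $1$ as well, see \cite{Tol}. So (H) fails for every $p$, although Theorem~\ref{tholder} applies.

(d) Let $d=p=2$ and $\kappa\in(0,1)$. Let $A(x)$ have the eigenvalue $1$ in the radial direction and $\kappa^2$ in the angular direction. Then $|x|^{\kappa-1}x_2$ solves $\divv(A\nabla h)=0$ in the upper half plane and violates (L). So (H) can fail on a flat boundary, for coefficients arbitrarily close to the identity.
\end{exam}

\begin{thebibliography}{CKW}
\small
\bibitem[AE]{AE} W.~Arendt and A.F.M.~ter Elst, The Dirichlet-to-Neumann operator on $C(\partial\Omega)$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) {\bf 20} (2020), 1169--1196.
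\bibitem[AC]{AC} I.~Athanasopoulos and L.A.~Caffarelli, Continuity of the temperature in boundary heat control problems. \emph{Adv. Math.} {\bf 224} (2010), 293--315.
\bibitem[BB]{BB} M.T.~Barlow and R.F.~Bass, Stability of parabolic Harnack inequalities. \emph{Trans. Amer. Math. Soc.} {\bf 356} (2004), 1501--1533.
\bibitem[CCV]{CCV} L.~Caffarelli, C.H.~Chan and A.~Vasseur, Regularity theory for parabolic nonlinear integral operators. \emph{J. Amer. Math. Soc.} {\bf 24} (2011), 849--869.
\bibitem[CFK]{CFK} L.~Caffarelli, E.~Fabes and C.~Kenig, Completely singular elliptic-harmonic measures. \emph{Indiana Univ. Math. J.} {\bf 30} (1981), 917--924.
\bibitem[CV]{CV} L.~Caffarelli and A.~Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.} {\bf 171} (2010), 1903--1930.
\bibitem[CDS]{CDS} F.M.~Cassanello, F.~De Filippis and C.~Stanko, No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations. arXiv:2611.39914.
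\bibitem[CKW]{CKW} Z.-Q.~Chen, T.~Kumagai and J.~Wang, Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms. \emph{J. Eur. Math. Soc.} {\bf 22} (2020), 3747--3803.
\bibitem[DS]{DS} D.~De Silva and O.~Savin, A short proof of boundary Harnack principle. \emph{J. Differential Equations} {\bf 269} (2020), 2419--2429.
\bibitem[DGV]{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, \emph{Harnack's inequality for degenerate and singular parabolic equations}. Springer, 2012.
\bibitem[EO]{EO} A.F.M.~ter Elst and E.M.~Ouhabaz, Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds. \emph{J. Differential Equations} {\bf 267} (2019), 4224--4273.
\bibitem[EW]{EW} A.F.M.~ter Elst and M.F.~Wong, H\"older kernel estimates for Robin operators and Dirichlet-to-Neumann operators. \emph{J. Evol. Equ.} {\bf 20} (2020), 1195--1225.
\bibitem[Esc]{Esc} J.~Escher, The Dirichlet-Neumann operator on continuous functions. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) {\bf 21} (1994), 235--266.
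\bibitem[Hau]{Hau} D.~Hauer, The $p$-Dirichlet-to-Neumann operator with applications to elliptic and parabolic problems. \emph{J. Differential Equations} {\bf 259} (2015), 3615--3655.
\bibitem[HKM]{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, 1993.
\bibitem[IS]{IS} T.~Iwaniec and C.~Sbordone, Quasiharmonic fields. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 18} (2001), 519--572.
\bibitem[KM]{KM} N.~Kajino and M.~Murugan, Heat kernel estimates for boundary traces of reflected diffusions on uniform domains. arXiv:2312.08546.
\bibitem[KW]{KW} M.~Kassmann and M.~Weidner, The parabolic Harnack inequality for nonlocal equations. arXiv:2303.05975.
\bibitem[Lia]{Lia} N.~Liao, H\"older regularity for parabolic fractional $p$-Laplacian. arXiv:2205.10111.
\bibitem[Lie]{Lie} G.M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations. \emph{Nonlinear Anal.} {\bf 12} (1988), 1203--1219.
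\bibitem[Pra]{Pra} H.~Prasad, Harnack inequality for parabolic fractional $p$-Laplace equations. arXiv:2609.15694.
\bibitem[Sho]{Sho} R.E.~Showalter, \emph{Monotone operators in Banach space and nonlinear partial differential equations}. Amer. Math. Soc., 1997.
\bibitem[Sle]{Sle} J.~Slegers, \emph{Harnack-type inequalities for nonlinear evolution equations}. Honours thesis, University of Sydney, arXiv:2601.05642.
\bibitem[Tol]{Tol} P.~Tolksdorf, On the Dirichlet problem for quasilinear equations in domains with conical boundary points. \emph{Comm. Partial Differential Equations} {\bf 8} (1983), 773--817.
\bibitem[Zei]{Zei} E.~Zeidler, \emph{Nonlinear functional analysis and its applications II/B}. Springer, 1990.
\end{thebibliography}

\end{document}
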